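\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\G{\mathcal G}

\begin{document}
\title{Heights of distal systems for countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the countable groups for which Furstenberg's hierarchy of minimal distal systems collapses. If the Bohr compactification of the group is finite, all these systems are finite. Otherwise every countable ordinal occurs as a height. This extends a theorem of Beleznay and Foreman, and it applies to Kazhdan groups, for which the measurable hierarchy is known to collapse. For Kazhdan groups we also find the exact set of heights of uniquely ergodic distal systems, in terms of chains of connected subgroups of the Bohr compactification.
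\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. A $\Gamma$-system is a compact metric space on which $\Gamma$ acts by homeomorphisms. By Furstenberg's structure theorem \cite{F63}, a minimal distal system is reached from the one-point system through a canonical transfinite tower of equicontinuous extensions. The length of this tower is a countable ordinal, called the {\it height} of the system (see Section 2 for definitions). The systems of height at most one are the equicontinuous ones.

For $\Gamma=\Z$, Beleznay and Foreman proved that every countable ordinal is a height, both in topological dynamics \cite{BF95} and in ergodic theory \cite{BF96}. Glasner and Weiss built measurable towers of any countable height over any infinite ergodic $\Z$-system \cite{GWtower}, and strongly ergodic towers for a free group \cite{GWstrong}. On the other hand, the acting group can impose strong restrictions. Abels \cite{Abels} found obstructions to the existence of effective distal actions. Chifan and Peterson proved that if $\Gamma$ has Kazhdan's property (T), then every ergodic measure distal action has discrete spectrum (see \cite{IT}). For these groups the measurable hierarchy stops at its first level.

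This leaves two questions. Which groups satisfy the topological Beleznay--Foreman theorem? And does the Chifan--Peterson theorem have a topological counterpart: for instance, is every minimal distal action of ${\rm SL}_3(\Z)$ equicontinuous? We know of no earlier answer to either question. The usual constructions of minimal skew products are made for $\Z$ \cite{Ellis,GW79} or for amenable groups \cite{Ner,Dir}.

Our first result shows that the only obstruction is the obvious one.

\begin{thm}\label{thm1}
Let $\Gamma$ be a countable group. The following are equivalent:
\begin{enumerate}
\item The Bohr compactification of $\Gamma$ is infinite.
\item Some minimal distal $\Gamma$-system is not equicontinuous.
\item Every countable ordinal is the height of a minimal distal $\Gamma$-system.
\end{enumerate}
The systems in (3) can be chosen so that, for every ergodic measure, the map onto the maximal equicontinuous factor is a measurable isomorphism.
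\end{thm}

Condition (1) holds for all infinite residually finite groups. Thus ${\rm SL}_3(\Z)$ has minimal distal actions of every countable height.

\medskip

Property (T) does have an effect once the system is required to be uniquely ergodic, and we can measure this effect exactly. The {\it length} of a compact connected Lie group $K$ is the largest $\ell$ for which there is a chain
$$K=K_0\supsetneq K_1\supsetneq\cdots\supsetneq K_\ell=\{e\}$$
of closed connected subgroups. It has been computed for all $K$ in \cite{BLS}.

\begin{thm}\label{thm2}
Let $\Gamma$ be a countable group with property (T) and with infinite Bohr compactification $B$. Let $B^\circ$ be the identity component of $B$.
\begin{enumerate}
\item If $B^\circ$ is a Lie group of length $\ell$, then the heights of the uniquely ergodic minimal distal $\Gamma$-systems are exactly $0,1,\ldots,\ell+1$.
\item If $B^\circ$ is not a Lie group, then every countable ordinal is the height of such a system.
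\end{enumerate}
\end{thm}

For example, when $n\geq 3$, a minimal distal action of ${\rm SL}_n(\Z)$ is equicontinuous if and only if it is uniquely ergodic. For a suitable lattice in ${\rm SO}(3,2)$, the largest height of a uniquely ergodic minimal distal action is $6$.

\medskip

All our examples come from one deformation result, Theorem \ref{deform}. We start from an extension by a compact connected group, and perturb the action so that a prescribed chain of connected subgroups gives its Furstenberg tower. The perturbation is a limit of conjugates, in the manner of Anosov and Katok \cite{AK} and of Glasner and Weiss \cite{GW79}. It is measurably conjugate to the original action, like Furstenberg's minimal and non uniquely ergodic skew product \cite{F61}. Amenability is not needed because the conjugating maps are built from distance functions on orbits, which can be made almost invariant in the uniform norm for any group.

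\section{Preliminaries}

\subsection{Systems and extensions}
We write $d$ for the metric of any of the spaces that appear. A system is {\it minimal} if all its orbits are dense. An infinite minimal system has no isolated points and no finite orbits. Measures are Borel probability measures, and a system is {\it uniquely ergodic} if it has exactly one invariant measure.

An {\it extension}, or {\it factor map}, is a continuous equivariant surjection $\pi\colon Y\to X$. We put $R_\pi=\{(y,y'):\pi(y)=\pi(y')\}$. The extension is {\it distal} if $\inf_g d(gy,gy')>0$ for all $(y,y')\in R_\pi$ with $y\neq y'$. It is {\it equicontinuous} if for every $\epsilon>0$ there is $\delta>0$ such that
$$(y,y')\in R_\pi,\ d(y,y')<\delta\quad\Longrightarrow\quad d(gy,gy')<\epsilon\ \text{ for all }g\in\Gamma.$$
By compactness, $\pi$ is equicontinuous as soon as $R_\pi$ carries a continuous invariant nonnegative function that vanishes exactly on the diagonal. A system is called distal, or equicontinuous, if it is such an extension of the one-point system.

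A pair $(y,y')\in R_\pi$ is {\it regionally proximal over $X$} if for every $\epsilon>0$ there are $(w,w')\in R_\pi$ and $g\in\Gamma$ such that $d(y,w)$, $d(y',w')$ and $d(gw,gw')$ are all less than $\epsilon$. These pairs form a closed set. It follows from the definitions that if $\pi$ factors as $Y\to Y'\to X$ with $Y'\to X$ equicontinuous, then the two points of such a pair have the same image in $Y'$.

\subsection{The Furstenberg tower}
The facts in this subsection are classical; see \cite{F63}, \cite{Aus} and \cite{dV}.

Let $Y\to X$ be an extension of minimal systems. Put $Y_0=X$, let $Y_{\beta+1}$ be the largest factor between $Y$ and $Y_\beta$ which is an equicontinuous extension of $Y_\beta$, and take inverse limits at limit ordinals. We call $(Y_\beta)$ the {\it Furstenberg tower of $Y$ over $X$}.

\begin{thm}\label{structure}
\begin{enumerate}
\item An extension $Y\to X$ of minimal systems is distal if and only if $Y_\alpha=Y$ for some countable ordinal $\alpha$.
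\item A distal extension of a minimal system is a union of minimal subsystems.
\item Every equicontinuous extension of minimal systems has the form $W/H\to W/L$. Here $W$ is a minimal system, $L$ is a compact metrizable group acting freely on the right of $W$ and commuting with $\Gamma$, and $H$ is a closed subgroup of $L$.
\end{enumerate}
\end{thm}

When $X$ is a point, the least $\alpha$ in (1) is the {\it height} of $Y$. For $\beta\leq\alpha$, the factor $Y_\beta$ then has height $\beta$.

The fibers of an extension $\pi$ as in (3) are copies of $L/H$. An $L$-invariant metric on $L/H$ gives a continuous invariant function $\rho$ on $R_\pi$ which is a compatible metric on each fiber. The invariant measure of $L/H$ gives an equivariant continuous family of measures, each having a whole fiber as its support. Using these measures at each step of the tower, one lifts invariant measures through distal extensions of minimal systems. We will use two consequences. Let $Y$ be minimal, distal and uniquely ergodic. Then every $Y_\beta$ is uniquely ergodic, and the conditional measures of $Y_{\beta+1}$ over $Y_\beta$ have full support in their fibers.

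\subsection{Compact groups}
We write $K^\circ$ for the identity component of a compact group $K$. We need the following structure theorem.

\begin{thm}[see \cite{HM}, Chapters 8 and 9]\label{compact}
A compact connected metrizable group is the quotient of a group $A\times\prod_i S_i$ by a closed totally disconnected central subgroup. Here $A$ is compact, connected and abelian, and the $S_i$ are at most countably many compact connected simple Lie groups. The union of the one-parameter subgroups of $A$ is dense in $A$.
\end{thm}

\begin{de}
A {\it connected chain} in a compact group $K$ is a strictly decreasing family $(K_\beta)_{\beta\leq\alpha}$ of closed connected subgroups, where $\alpha$ is a countable ordinal, $K_0=K$, $K_\alpha=\{e\}$, and $K_\lambda=\bigcap_{\beta<\lambda}K_\beta$ for every limit ordinal $\lambda\leq\alpha$.
\end{de}

The {\it Bohr compactification} of $\Gamma$ is the compact group $B$, with a homomorphism $\Gamma\to B$ of dense image, through which all homomorphisms from $\Gamma$ to compact groups factor. If $B'$ is a metrizable quotient of $B$, then the action of $\Gamma$ on $B'$ by left translations is minimal, equicontinuous and uniquely ergodic.

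\subsection{Property (T) and discrete spectrum}
The group $\Gamma$ has {\it property (T)} if every unitary representation with almost invariant unit vectors has a nonzero invariant vector. Such a group is finitely generated, and its amenable quotients are finite \cite{BHV}. It has countably many classes of finite dimensional irreducible unitary representations \cite{Wang}, so $B$ is metrizable.

An ergodic measure preserving action on $(X,\mu)$ has {\it discrete spectrum} if $L^2(X,\mu)$ is spanned by finite dimensional invariant subspaces. In that case it is isomorphic to the action on $B/M$ for a closed subgroup $M$ of $B$ \cite{Mackey}. Moreover, modulo null sets, every $\Gamma$-invariant sub-$\sigma$-algebra of $B$ consists of the sets that are right invariant under some closed subgroup.

\begin{thm}[Chifan and Peterson, see \cite{IT}]\label{CP}
If $\Gamma$ has property (T), then every ergodic invariant measure of a minimal distal $\Gamma$-system has discrete spectrum.
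\end{thm}

A proof is included in the appendix.

\section{Distal systems of prescribed height}

In this section we prove the following result and deduce Theorem \ref{thm1} from it. Actions of $\Gamma$ on a given space carry the topology of uniform convergence of each group element.

\begin{thm}\label{deform}
Let $a=(a_g)_{g\in\Gamma}$ be an action on a compact metric space $Z$. Let $K$ be a compact metrizable group acting continuously and freely on the right of $Z$ and commuting with $a$, and let $\pi\colon Z\to X=Z/K$ be the quotient map. Suppose that
\begin{enumerate}[(i)]
\item $X$ is infinite and minimal;
\item if $a_gz\in zK$, then $a_gz=z$.
\end{enumerate}
Let $(K_\beta)_{\beta\leq\alpha}$ be a connected chain in $K$. Then there is an action $b$ on $Z$, arbitrarily close to $a$ and inducing the same action on $X$, such that:
\begin{enumerate}
\item $(Z,b)$ is a minimal distal extension of $X$, and its Furstenberg tower over $X$ is $(Z/K_\beta)_{\beta\leq\alpha}$.
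\item Every equicontinuous factor of $(Z,b)$ factors through $X$.
\item There are an invariant Borel set $X'\subseteq X$, of full measure for every invariant measure on $X$, and a Borel automorphism $H$ of $\pi^{-1}(X')$ with $\pi H=\pi$ and $b_gH=Ha_g$ for all $g\in\Gamma$.
\end{enumerate}
\end{thm}

We keep this notation until the end of the proof, and abbreviate $a_gz$ to $gz$.

Let $L$ be a closed subgroup of $K$. An {\it $L$-gauge transformation} is a map $h(w)=w\,u(w)$, where $u\colon Z\to L$ is continuous and $u(wl)=l^{-1}u(w)l$ for $l\in L$. It satisfies $h(wl)=h(w)l$ for $l\in L$, and it is a homeomorphism with inverse $w\mapsto w\,u(w)^{-1}$.

The first lemma produces gauge transformations that move one point by a prescribed amount, have small support, and almost commute with the action.

\begin{lem}\label{bump}
Let $L\subseteq K$ be a closed connected subgroup, let $S\subseteq\Gamma$ be finite and let $\delta>0$. There is a finite set $F\subseteq\Gamma$ with the following property. For every $z\in Z$, every $k\in L$ and every open set $U\supseteq FzL$, there is an $L$-gauge transformation $h$ such that
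\begin{enumerate}[(a)]
\item $h$ is the identity outside $U$;
\item $d(h(z),zk)<\delta$;
\item $d(h(sw),sh(w))<\delta$ for all $w\in Z$ and $s\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $k\in L$ {\it exponential} if $k\in E(V)$, where $V$ is a finite dimensional Euclidean space with a continuous orthogonal representation $\tau$ of $L$, and $E\colon V\to L$ is a continuous map with
$$E(0)=e,\qquad E(\tau(l)v)=lE(v)l^{-1}.$$
The exponential elements are dense in $L$. Indeed, apply Theorem \ref{compact} to $L$ and let $V$ be the sum of a line and of the Lie algebras of finitely many $S_i$. Take for $\tau$ the adjoint representation, trivial on the line, and for $E$ the product of a one-parameter subgroup of $A$ and of the exponential maps.

By compactness, there are finitely many exponential elements such that every $k\in L$ satisfies $\sup_w d(wk,wk')<\delta$ for one of them, $k'$. It is therefore enough to find $F$ for a single element $k=E(v)$, with $h(z)=zk$ in place of (b). One then takes the union of these finitely many sets $F$.

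We may assume that $S=S^{-1}$ and $e\in S$. Let $V_0$ be the closed ball of radius $\|v\|$ about $0$. Choose $n$ so large that, for $v_1,v_2\in V_0$,
\begin{equation}\label{modulus}
\|v_1-v_2\|\leq\frac{\|v\|+1}{n}\quad\Longrightarrow\quad\sup_{w}d(wE(v_1),wE(v_2))<\delta.
\end{equation}
Put $F=S^n$, and let $z$ and $U$ be given.

On the closed set $S^{n+1}zL$ define
$$\eta(gzl)=\tau(l)^{-1}v\qquad(g\in S^{n+1},\ l\in L).$$
This is well defined: if $gzl=g'zl'$, then $gz=g'z$ by (ii), and so $l=l'$ by freeness. Extend $\eta$ to a continuous map $Z\to V_0$, and replace the extension by $w\mapsto\int_L\tau(l)\eta(wl)\,dl$. The values on $S^{n+1}zL$ do not change, and now $\eta(wl)=\tau(l)^{-1}\eta(w)$ everywhere.

We have $\eta(sw)=\eta(w)$ for $w\in S^nzL$ and $s\in S$. Hence there is an $L$-invariant open neighborhood $N$ of $zL$ such that $S^nN\subseteq U$ and
$$\|\eta(sw)-\eta(w)\|<1/n\qquad(w\in S^nN,\ s\in S).$$
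Let $\psi\colon Z\to[0,1]$ be continuous and $L$-invariant, equal to $1$ at $z$ and to $0$ outside $N$. Define
$$f(w)=\max_{0\leq j<n}\ \max_{g\in S^j}\ \Big(1-\frac jn\Big)\psi(gw).$$
This function is continuous and $L$-invariant, $f(z)=1$, and $f$ vanishes outside $S^{n-1}N$. Since $S^js\subseteq S^{j+1}$ and $S=S^{-1}$, we also have $|f(sw)-f(w)|\leq1/n$ for $s\in S$.

Put $\xi=f\eta$. If $w\notin S^nN$, then $\xi(sw)=\xi(w)=0$. If $w\in S^nN$, then $\|\xi(sw)-\xi(w)\|\leq(\|v\|+1)/n$. The map $h(w)=wE(\xi(w))$ is an $L$-gauge transformation which satisfies (a) and $h(z)=zk$. Finally, $h(sw)=sw\,E(\xi(sw))$ and $sh(w)=sw\,E(\xi(w))$, so (c) follows from \eqref{modulus}.
\end{proof}

We next describe the space in which we deform $a$. For $\beta\leq\alpha$ put
$$R_\beta=\{(z,zk):z\in Z,\ k\in K_\beta\},$$
and put $R_{-1}=Z\times Z$. Fix a bi-invariant metric on $K$. For $0\leq\beta<\alpha$ define a continuous function on $R_\beta$ by
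$$\rho_\beta(z,zk)={\rm dist}(k,K_{\beta+1}).$$
It does not change when either argument is multiplied by an element of $K_{\beta+1}$, and it vanishes exactly on $R_{\beta+1}$.

Let $\G$ be the group of homeomorphisms of $Z$ that preserve all the relations $R_\beta$ and all the functions $\rho_\beta$. It contains every $a_g$. It also contains every $K_\gamma$-gauge transformation $h$. Indeed, if $\beta\geq\gamma$ then $h$ commutes with $K_\beta$, and if $\beta<\gamma$ then $h(z)\in zK_{\beta+1}$ for all $z$.

Let $\A$ be the set of actions $b\colon\Gamma\to\G$ that induce the given action on $X$. If $(g_i)$ enumerates $\Gamma$, then $\sum_i2^{-i}\sup_zd(b_{g_i}z,b'_{g_i}z)$ is a complete metric on $\A$.

For every $b\in\A$, each $Z/K_\beta$ is a factor of $(Z,b)$. The function $\rho_\beta$ shows that $Z/K_{\beta+1}\to Z/K_\beta$ is equicontinuous. At a limit ordinal $\lambda$, the factor $Z/K_\lambda$ is the inverse limit of the previous ones. Two distinct points in a fiber of $\pi$ form a pair in $R_\beta\setminus R_{\beta+1}$ for some $\beta$, and $\rho_\beta$ is a positive constant along the orbit of this pair. Thus $(Z,b)$ is a distal extension of $X$.

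By a {\it requirement} we mean an open subset of $\A$ of one of the following two types, where $\epsilon>0$.
\begin{itemize}
\item For $z,z'\in Z$, the set $T(z,z',\epsilon)$ of actions $b$ such that $d(b_gz,z')<\epsilon$ for some $g$.
\item For $-1\leq\beta<\alpha$ and $(z,z')\in R_{\beta+1}$, the set $Q_\beta(z,z',\epsilon)$ of actions $b$ for which there are $w\in Z$ and $g\in\Gamma$ with
$$(z,w)\in R_\beta,\qquad d(w,z')<\epsilon,\qquad d(b_gz,b_gw)<\epsilon.$$
\end{itemize}

\begin{lem}\label{step}
Let $\mathcal O$ be a requirement, let $\mathcal U$ be a neighborhood of $a$ in $\A$, and let $\theta>0$. There are $h\in\G$ with $\pi h=\pi$ and an open set $C\subseteq X$ such that $hah^{-1}\in\mathcal O\cap\mathcal U$, the map $h$ is the identity outside $\pi^{-1}(C)$, and $\mu(C)<\theta$ for every invariant measure $\mu$ on $X$.
\end{lem}

\begin{proof}
Every finite subset of $X$ has an open neighborhood of measure less than $\theta$ for all invariant measures. Otherwise a weak-$*$ limit would give an invariant measure with an atom, which is impossible because all orbits are infinite.

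Let $z,z',\epsilon$ be the data of $\mathcal O$, and put $x=\pi(z)$. Choose a finite set $S$ and $\delta<\epsilon/2$ so that condition (c) of Lemma \ref{bump} implies $hah^{-1}\in\mathcal U$.

\medskip

{\it Case 1: $\mathcal O=T(z,z',\epsilon)$.} Let $F$ be given by Lemma \ref{bump} for $L=K$. The map $\pi$ is open, and $\Gamma x\setminus F^{-1}x$ is dense in $X$. So there are $g\in\Gamma$ and $k\in K$ with $x\notin Fgx$ and $d(gzk,z')<\delta$. Choose an open neighborhood $C$ of $Fgx$ which misses $x$ and has measure less than $\theta$ for all invariant measures. Apply Lemma \ref{bump} to the point $gz$, the element $k$ and the set $\pi^{-1}(C)$. The resulting map $h$ fixes $z$. Hence $ha_gh^{-1}(z)=h(gz)$ is within $2\delta$ of $z'$.

\medskip

{\it Case 2: $\mathcal O=Q_\beta(z,z',\epsilon)$.} Put $L=K_{\beta+1}$ and write $z'=zk$ with $k\in L$. Let $F$ be given by Lemma \ref{bump}, and choose $g$ with $x\notin Fgx$.

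The quotient by $L$ of the $R_\beta$-class of $z$ is $X$ if $\beta=-1$, and is homeomorphic to the nontrivial connected space $K_\beta/K_{\beta+1}$ otherwise. In both cases it is a compact metric space without isolated points, so its nonempty open subsets are uncountable. Since $\Gamma$ is countable, there is $w$ with
$$(z,w)\in R_\beta,\qquad d(w,z')<\delta,\qquad d(gw,gz')<\delta,\qquad w\notin\Gamma zL.$$
None of the points $z,w,gw$ lies in $FgzL$. Choose an open neighborhood $C$ of $Fgx$ of measure less than $\theta$ for all invariant measures. Apply Lemma \ref{bump} to the point $gz$, the element $k$ and the set $\pi^{-1}(C)\setminus\{z,w,gw\}$.

For $b=hah^{-1}$ we get $b_gz=h(gz)$ and $b_gw=gw$. Both points are within $\delta$ of $gzk=gz'$. Thus $b\in\mathcal O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
Fix $z_0\in Z$, a countable dense subset of $Z$, and a countable dense subset of each $R_{\beta+1}$. List as $\mathcal O_1,\mathcal O_2,\ldots$ all the requirements $T(z_0,z',1/m)$ and $Q_\beta(z,z',1/m)$ whose data lie in these sets.

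\medskip

{\bf Step 1: Meeting all the requirements.}

Let $P\in\G$ satisfy $\pi P=\pi$. Then $b\mapsto PbP^{-1}$ is a homeomorphism of $\A$. By uniform continuity of $P$, the preimage of a requirement with points $z,z'$ contains a requirement of the same type with points $P^{-1}z,P^{-1}z'$.

Let $H_0$ be the identity and let $\mathcal U_0$ be any open neighborhood of $a$. Suppose that we have $H_{n-1}\in\G$ with $\pi H_{n-1}=\pi$, and an open set $\mathcal U_{n-1}$ containing $H_{n-1}aH_{n-1}^{-1}$. By the previous paragraph, Lemma \ref{step} with $\theta=2^{-n}$ gives $h_n$ and $C_n$ such that $H_n=H_{n-1}h_n$ satisfies
$$H_naH_n^{-1}\in\mathcal O_n\cap\mathcal U_{n-1}.$$
Let $\mathcal U_n$ be an open neighborhood of this action, of diameter less than $2^{-n}$, whose closure lies in $\mathcal O_n\cap\mathcal U_{n-1}$. The actions $H_naH_n^{-1}$ converge to an action $b\in\mathcal U_0$ that belongs to every $\mathcal O_n$.

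\medskip

{\bf Step 2: Identifying the tower.}

The $b$-orbit of $z_0$ is dense. As $(Z,b)$ is a distal extension of a minimal system, it is minimal by Theorem \ref{structure}(2).

Let $0\leq\beta<\alpha$. The requirements $Q_\beta$ show that a dense set of pairs in $R_{\beta+1}$ is regionally proximal over $Z/K_\beta$, and so every pair in $R_{\beta+1}$ is. Consequently every factor between $Z$ and $Z/K_\beta$ which is equicontinuous over $Z/K_\beta$ is a factor of $Z/K_{\beta+1}$. Since $Z/K_{\beta+1}$ is itself such a factor, it is the largest one. This proves (1). The same argument with $\beta=-1$ proves (2).

\medskip

{\bf Step 3: The measurable conjugacy.}

Let $X'$ be the set of $x\in X$ such that each point of $\Gamma x$ belongs to only finitely many $C_n$. It is an invariant Borel set. By the Borel--Cantelli lemma it has full measure for every invariant measure.

If $x\in X'$, then $h_n$ is the identity on $\pi^{-1}(x)$ for all large $n$, so the restrictions of $H_n$ to this fiber are eventually equal. Hence $H=\lim H_n$ is a Borel automorphism of $\pi^{-1}(X')$, with inverse $\lim H_n^{-1}$. For $z\in\pi^{-1}(X')$ we get
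$$b_gHz=\lim_nH_na_gH_n^{-1}Hz=\lim_nH_na_gz=Ha_gz.$$
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The implication $(3)\Rightarrow(2)$ is trivial.

For $(2)\Rightarrow(1)$, suppose that $B$ is finite and let $Y$ be minimal and distal. The equicontinuous factor $Y_1$ is a homogeneous space of $B$, so it is finite. Close points of $Y_2$ then lie in the same fiber over $Y_1$, and therefore $Y_2$ is equicontinuous. Thus $Y_2=Y_1$, and Theorem \ref{structure} gives $Y=Y_1$.

For $(1)\Rightarrow(3)$, use the Peter--Weyl theorem to choose an infinite metrizable quotient $X$ of $B$, with $\Gamma$ acting by left translations. Let $\alpha$ be a countable ordinal and put
$$K=\T^\alpha,\qquad Z=X\times K,\qquad a_g(x,k)=(gx,k).$$
Conditions (i) and (ii) hold. Let $K_\beta$ be the group of elements of $K$ whose coordinates of index less than $\beta$ are trivial, and let $b$ be given by Theorem \ref{deform}. The maximal equicontinuous factor of $(Z,b)$ is $X$, and the term of index $1+\beta$ of its Furstenberg tower is $Z/K_\beta$. So its height is $1+\alpha$. Every nonzero countable ordinal has this form, and the one-point system has height $0$.

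Finally, the ergodic measures of $a$ are the products of Haar measure on $X$ with a point mass. For each of them $\pi$ is an isomorphism. By Theorem \ref{deform}(3), the same is true for $b$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first show that a step with totally disconnected fibers is absorbed by the step before it. This is a relative form of a theorem of Sacker and Sell on finite extensions \cite{SS}. Donoso \cite{Don} uses their theorem for a similar purpose, to prove that a system of order $2$ has connected fibers over its maximal equicontinuous factor.

\begin{lem}\label{absorb}
Let $\Gamma$ be finitely generated, and let $p\colon Y\to Y'$ and $q\colon Y'\to X$ be equicontinuous extensions of minimal systems. If the fibers of $p$ are totally disconnected, then $qp$ is equicontinuous.
\end{lem}

\begin{proof}
Write $Y=W/H$ and $Y'=W/L$ as in Theorem \ref{structure}(3). Since $L/H$ is totally disconnected, $H$ contains $L^\circ$. Hence $H$ is the intersection of the open subgroups $H'$ of $L$ that contain it. For such a subgroup put
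\begin{align*}
R'&=\{(wH,wlH):w\in W,\ l\in H'\},\\
R''&=\{(wH,wlH):w\in W,\ l\in L\setminus H'\}.
\end{align*}
These are disjoint compact invariant sets with union $R_p$. As $H'$ varies, the sets $R'$ form a decreasing directed family whose intersection is the diagonal. Given $\epsilon>0$, we can therefore choose $H'$ so that $d<\epsilon$ on $R'$.

Let $S$ be a finite symmetric generating set containing $e$. Choose open neighborhoods $N'$ of $R'$ and $N''$ of $R''$ in $Y\times Y$ such that $d<\epsilon$ on $N'$ and $sN'\cap N''=\emptyset$ for $s\in S$. By compactness there is $\theta>0$ such that $d(py,py')<\theta$ implies $(y,y')\in N'\cup N''$.

Now let $(y,y')\in R_{qp}$. If $d(y,y')$ is small enough, then $(y,y')\in N'$ and, by equicontinuity of $q$, we have $d(gpy,gpy')<\theta$ for all $g$. The orbit of $(y,y')$ thus lies in $N'\cup N''$. No generator takes a point of $N'$ into $N''$, so by induction on word length the orbit lies in $N'$. Hence $d(gy,gy')<\epsilon$ for all $g$.
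\end{proof}

From now on $\Gamma$ has property (T). The next lemma shows that, in the uniquely ergodic case, the topology of the fibers in the Furstenberg tower can be read in the Bohr compactification.

\begin{lem}\label{fibers}
Let $X$ be a uniquely ergodic minimal distal system with Furstenberg tower $(X_\beta)$. There are closed subgroups $B=M_0\supseteq M_1\supseteq\cdots$ such that, for every integer $n\geq0$, the fibers of $X_{n+1}\to X_n$ are homeomorphic to $M_n/M_{n+1}$.
\end{lem}

\begin{proof}
By Theorem \ref{CP}, the invariant measure $\mu$ has discrete spectrum. So there is a measurable map $\phi\colon B\to X$, equivariant almost everywhere, that takes Haar measure to $\mu$. Let $\phi_n\colon B\to X_n$ be its composition with the factor map. The $\sigma$-algebra generated by $\phi_n$ is $\Gamma$-invariant. It is therefore the $\sigma$-algebra of right $M_n$-invariant sets, where $M_n$ is the closed subgroup
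$$M_n=\{t\in B:\phi_n(ut)=\phi_n(u)\text{ for almost every }u\in B\}.$$
These subgroups decrease. The conditional measure on the fiber of $X_{n+1}\to X_n$ over $\phi_n(u)$ is, for almost every $u$, the image of the Haar measure of $M_n$ under $t\mapsto\phi_{n+1}(ut)$.

Let $\rho$ be a continuous invariant fiber metric for $X_{n+1}\to X_n$, as in Section 2.2. For $t,t'\in M_n$, the function
$$u\longmapsto\rho\big(\phi_{n+1}(ut),\phi_{n+1}(ut')\big)$$
is defined almost everywhere and is $\Gamma$-invariant. By ergodicity it equals a constant $D(t,t')$ almost everywhere. The function $D$ is a pseudometric on $M_n$. It is continuous, because right translation is continuous for convergence in measure and $\rho$ is uniformly continuous. Moreover, $D(t,t')=0$ if and only if $t^{-1}t'\in M_{n+1}$. Thus $D$ induces a compatible metric on the compact space $M_n/M_{n+1}$.

Let $(t_i)$ be a dense sequence in $M_n$. For almost every $u$, the map $t_iM_{n+1}\mapsto\phi_{n+1}(ut_i)$ preserves distances. It extends to an isometric embedding $\iota_u$ of $M_n/M_{n+1}$ into the fiber over $\phi_n(u)$. For each $t\in M_n$ and almost every $u$,
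$$\inf_i\rho\big(\phi_{n+1}(ut),\phi_{n+1}(ut_i)\big)=\inf_iD(t,t_i)=0,$$
so $\phi_{n+1}(ut)$ belongs to the image of $\iota_u$. By Fubini's theorem, for almost every $u$ this compact image carries the conditional measure over $\phi_n(u)$. By unique ergodicity, the support of that measure is the whole fiber (Section 2.2). Hence $\iota_u$ is onto for almost every $u$. All the fibers are homeomorphic to each other, and the lemma follows.
\end{proof}

We now prove the upper bound.

\begin{proof}[Proof that the height is at most $\ell+1$]
Suppose that $B^\circ$ is a Lie group of length $\ell$. Let $X$ and $(M_n)$ be as in Lemma \ref{fibers}, and let $n\geq1$.

If $M_n^\circ=M_{n+1}^\circ$, then $M_n/M_{n+1}$ is a coset space of the profinite group $M_n/M_n^\circ$, so it is totally disconnected. By Lemmas \ref{fibers} and \ref{absorb}, the extension $X_{n+1}\to X_{n-1}$ is equicontinuous. The maximality of $X_n$ gives $X_{n+1}=X_n$, and so $X$ has height at most $n$.

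Therefore, if the height of $X$ were larger than $\ell+1$, we would have
$$B^\circ\supseteq M_1^\circ\supsetneq M_2^\circ\supsetneq\cdots\supsetneq M_{\ell+2}^\circ.$$
This chain has $\ell+1$ strict inclusions, which contradicts the definition of $\ell$.
\end{proof}

It remains to construct the systems.

\begin{proof}[Proof of the existence statements]
Let $\Lambda$ be the image of $\Gamma$ in $B$. It is infinite and finitely generated, and finite dimensional representations separate its points. Finitely generated linear groups are residually finite by Mal'cev's theorem, so $\Lambda$ is residually finite. Every homomorphism from $\Lambda$ to a finite group extends continuously to $B$, and the extension is trivial on $B^\circ$. Hence $\Lambda\cap B^\circ=\{e\}$.

Let $\Gamma$ act on $Z=B$ by left translations, and let $K=B^\circ$ act by right translations. The system $X=B/B^\circ$ is minimal and equicontinuous. Since $B^\circ$ is normal and $\Lambda\cap B^\circ=\{e\}$, the space $X$ is infinite and condition (ii) of Theorem \ref{deform} holds.

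Given a connected chain $(K_\beta)_{\beta\leq\alpha}$ in $B^\circ$, Theorem \ref{deform} gives a minimal distal action $b$ on $B$ of height $1+\alpha$. By part (3) of that theorem, $H$ induces a bijection between the invariant measures of the translation action and those of $b$. Thus $b$ is uniquely ergodic. The terms of its Furstenberg tower are uniquely ergodic and realize all smaller heights.

If $B^\circ$ is a Lie group, we take a chain with $\alpha=\ell$. Together with the upper bound, this proves (1).

Suppose that $B^\circ$ is not a Lie group. Let $J$ be a Lie quotient of $B$. The group $J/[J^\circ,J^\circ]$ is virtually abelian, so the image of $\Gamma$ in it is finite by property (T). This image is dense, and hence $J^\circ$ is semisimple. As $B^\circ$ is the inverse limit of the groups $J^\circ$, it has no nontrivial characters. By Theorem \ref{compact}, it is the quotient of a product of simple Lie groups by a totally disconnected central subgroup. There are infinitely many factors, because $B^\circ$ is not a Lie group.

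Let $\alpha$ be any infinite countable ordinal, and index the factors as $(S_\gamma)_{\gamma<\alpha}$. Let $K_\beta$ be the image of $\prod_{\gamma\geq\beta}S_\gamma$ in $B^\circ$. These groups are closed and connected. They decrease strictly because the kernel is central, and the condition at limit ordinals follows from compactness. So they form a connected chain, and (2) follows.
\end{proof}

\section{Some further comments}

We first explain the examples given in the introduction. By Margulis superrigidity \cite{Mar}, every finite dimensional unitary representation of ${\rm SL}_n(\Z)$, $n\geq3$, has finite image. Its Bohr compactification is therefore an infinite profinite group, and $\ell=0$. Theorems \ref{thm1} and \ref{thm2} give:

\begin{cor}
Let $n\geq3$. The group ${\rm SL}_n(\Z)$ has minimal distal actions of every countable height. Such an action is uniquely ergodic if and only if it is equicontinuous.
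\end{cor}

Next let $q=x_1^2+x_2^2+x_3^2-\sqrt2x_4^2-\sqrt2x_5^2$ and $\Gamma={\rm SO}(q,\Z[\sqrt2])$. This is a lattice in ${\rm SO}(3,2)$, so it has property (T). Galois conjugation embeds it densely in ${\rm SO}(5)$, and superrigidity shows that $B^\circ$ is locally isomorphic to ${\rm SO}(5)$. This group has length $5$ \cite{BLS}, attained by
$${\rm SO}(5)\supset{\rm SO}(4)\supset{\rm U}(2)\supset\T^2\supset\T\supset\{e\}.$$
Hence the heights of the uniquely ergodic minimal distal $\Gamma$-systems are $0,1,\ldots,6$.

\medskip

Theorem \ref{deform} also gives actions on manifolds. Let $\Gamma$ be a countable dense subgroup of a nontrivial compact connected Lie group $J$, and let it act on $J\times\T^n$ through the first coordinate. Gauge transformations preserve volume. So this isometric action is a $C^0$ limit of volume preserving minimal distal actions of height $n+1$. When $\Gamma$ has property (T), this contrasts with the smooth local rigidity of isometric actions proved by Fisher and Margulis \cite{FM}.

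\medskip

Our upper bound for uniquely ergodic systems relies on discrete spectrum, which is not available for a general group.

\begin{ques}
Let $\Gamma$ be an arbitrary countable group. Which ordinals are heights of uniquely ergodic minimal distal $\Gamma$-systems?
\end{ques}

\appendix

\section{Distal actions of groups with property (T)}

For the reader's convenience we prove the case of the Chifan--Peterson theorem used above. The result is not new.

\begin{proof}[Proof of Theorem \ref{CP}]
Let $\mu$ be an ergodic measure on a minimal distal system $X$, and give each $X_\beta$ the image measure. Discrete spectrum passes to inverse limits. So we assume that $Y=X_\beta$ has discrete spectrum and prove the same for $X_{\beta+1}$. We identify $Y$ measurably with a coset space of $B$, with its invariant measure $\nu$ and a $B$-invariant metric.

By Theorem \ref{structure}(3) and the Peter--Weyl theorem, $L^2(X_{\beta+1})$ is spanned by closed invariant $L^\infty(Y)$-modules of finite rank. By ergodicity, each nonzero module of this kind is isomorphic to $L^2(Y,\C^r)$, with action
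$$(g\cdot f)(gy)=c(g,y)f(y)$$
for a measurable cocycle $c\colon\Gamma\times Y\to{\rm U}(r)$ (see \cite{Zim}).

Let $\mathcal D$ be the closed span of the finite dimensional invariant subspaces of $L^2(X_{\beta+1})$. It is stable under multiplication by the matrix coefficients of $B$ that descend to $Y$, and hence by all of $L^\infty(Y)$. The projection onto $\mathcal D^\perp$ therefore commutes with $\Gamma$ and with $L^\infty(Y)$. If $\mathcal D^\perp\neq0$, it follows that $\mathcal D^\perp$ contains a module $L^2(Y,\C^r)$ as above.

The group $\Gamma$ acts unitarily by conjugation on the Hilbert--Schmidt operators on this module. Let $\Delta_\epsilon=\{(y,y'):d(y,y')<\epsilon\}$, and let $P_\epsilon$ be the operator whose kernel is the identity matrix on $\Delta_\epsilon$ and zero elsewhere. Let $\nu_\epsilon$ be the normalized restriction of $\nu\times\nu$ to $\Delta_\epsilon$. In Hilbert--Schmidt norms,
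$$\frac{\|gP_\epsilon g^{-1}-P_\epsilon\|^2}{\|P_\epsilon\|^2}=\frac1r\int\|c(g,y)-c(g,y')\|^2\,d\nu_\epsilon(y,y').$$
By homogeneity, both marginals of $\nu_\epsilon$ equal $\nu$. Approximating $c(g,\cdot)$ in $L^2(\nu)$ by continuous functions, we see that the right hand side tends to $0$ as $\epsilon\to0$.

Property (T) now gives a nonzero Hilbert--Schmidt operator $P$ that commutes with $\Gamma$. An eigenspace of $P^*P$ for a nonzero eigenvalue is a nonzero finite dimensional invariant subspace of $\mathcal D^\perp$. This is a contradiction.
\end{proof}

\end{document}
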